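\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled]{algorithm2e}
\usepackage{fullpage}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Gain}{\mathrm{Gain}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\lcp}{lcp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Low-degree swap regret: the minimax rate and an efficient algorithm}
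\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low-degree swap regret compares a learner with every transformation of its
strategies by a polynomial of degree at most $k$. It interpolates between linear
swap regret, which can be minimized efficiently in Bayesian and extensive-form
games, and full swap regret, which cannot. For $k=1$, the minimax rate over
$d$-dimensional strategy sets was recently shown to be $\Theta(d\sqrt T)$ for long
horizons. Lower bounds for higher degrees were left as an open problem by
Anagnostides, Farina, Fishelson, Luo, and Schneider (2026).

We show that for every fixed $k$ the minimax rate is $\Theta(d^{(k+1)/2}\sqrt T)$
once $T\ge d^{k+1}\operatorname{polylog} d$, and that no algorithm improves on the
trivial bound $T$ by more than a polylogarithmic factor before that point. The
lower bound holds against oblivious adversaries on a product of simplices. It
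develops an idea of Fujii (2023): one group of coordinates forces the learner to
vary its decisions, and a deviation reads these decisions to fit random rewards on
a second group. We also give an algorithm that attains the rate up to a factor
$O(\sqrt{\log d})$ on every convex body, in polynomial time and with only a linear
optimization oracle.
\end{abstract}

\tableofcontents

\section{Introduction}
In a normal-form game, a player with $N$ actions can keep the swap regret at
$O(\sqrt{TN\log N})$ over $T$ rounds \citep{BM07}. If all players do so, their
empirical play approaches the set of correlated equilibria. In Bayesian and
extensive-form games, however, $N$ is exponential in the dimension $d$ of the
strategy set. Although any constant accuracy can be reached quickly
\citep{DDFG24,PR24}, average swap regret $\epsilon$ cannot be guaranteed within
$\operatorname{poly}(d,1/\epsilon)$ rounds \citep{DFGSZ24}.

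A standard response is to restrict the deviations. \citet{Fujii23} gave an efficient
algorithm for Bayesian games against deviations that misreport a type and then
modify the recommended action, and showed that this captures all linear deviations.
Efficient algorithms for \emph{linear swap regret} followed for extensive-form games
\citep{FP23} and for general convex sets \citep{DFFPS25}. Recently, \citet{AFFLS26}
proved that its minimax rate is $\Theta(d\sqrt T)$ when $T=\Omega(d^4)$.

Polynomials of degree at most $k$ give a hierarchy of stronger guarantees
\citep{ZAFS24,ZATBFCS25}. Their coefficients form a space of dimension $dD$, where
$D=\binom{d+k}{k}$, so the reduction of \citet{GGM08} gives regret
$\widetilde O(\sqrt{dDT})$ if running time is ignored. A count of parameters gives
no lower bound, however. Swap regret on the simplex has about $d^2$ parameters, yet
its rate is $\widetilde\Theta(\sqrt{dT})$. To our knowledge, for fixed $k\ge2$ and
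long horizons, the best lower bound was the $\Omega(d\sqrt T)$ inherited from $k=1$,
and \citet[Section~6]{AFFLS26} asked for stronger ones. We address the following
question:
\begin{center}
\emph{What is the optimal regret against polynomial deviations of degree $k$,\\
and can an efficient algorithm attain it?}
\end{center}

Our starting point is the lower bound of \citet{Fujii23}. There the types are split
into two groups. Randomly branching rewards force the learner to make many different
decisions for the first group, and the second group receives noise. A type in the
second group gains by following the recommendation for a suitable type in the first.
We let a type in the second group read the recommendations for $k$ types. This is a
deviation of degree $k$, and it can distinguish about $d^k$ situations. The main
task is to force every low-regret learner to visit nearly all of them in a
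prescribed order, although the rewards are additive across the $k$ types.

Our contributions are the following.
\begin{itemize}
\item For fixed $k$, we determine the minimax degree-$k$ swap regret up to a constant
factor for $T\ge d^{k+1}\operatorname{polylog}d$, and up to a polylogarithmic factor
for shorter horizons (Section~\ref{sec:concept}).
\item We give a polynomial-time algorithm with regret $O(d^{(k+1)/2}\sqrt{T\log d})$
on any convex body given by a linear optimization oracle (Section~\ref{sec:ub}).
\item We prove the lower bound against oblivious adversaries on a product of
simplices. On other strategy sets, we show that $\sqrt{dDT}$ is tight up to a factor
$O(\sqrt k)$ even when $k$ grows as fast as $d^{1/8}$ (Section~\ref{sec:lb}).
\end{itemize}
The lower bound is also new for $k=1$, where it reads
$\Omega(\min\{T/\log^2 d,\ d\sqrt T\})$. The earlier bound needs an adaptive
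adversary and $T=\Omega(d^4)$, and its authors raised the possibility of a better
rate for shorter horizons. Any such improvement is at most polylogarithmic.

\paragraph{Other related work}
The closest work is \citet{AFFLS26}. Their lower bound also has a forcing part and a
noise part, on the product of an $\ell_1$ ball and a cube. Their algorithm uses
response-based approachability \citep{BS15}, and so does ours. They need the John
ellipsoid of the strategy set and, for nonlinear deviations, a saddle-point
computation over distributions; they asked whether oracle access suffices for either
step. Section~\ref{sec:ub} implements the second step and avoids the first at the
cost of a factor $O(\sqrt{\log d})$. We do not know whether this factor is
necessary. Within a single simplex, our forcing rewards adapt the tree constructions
of \citet{PR24} and \citet{DDFG24}. The new step is to nest $k$ such constructions
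while reusing their coordinates. Appendix~\ref{sec:related} discusses further work.

\section{Polynomial deviations and low-degree swap regret}\label{sec:concept}
Let $\cX\subseteq\R^d$ be a compact set of strategies. It may be convex, or it may be
a finite set of pure strategies. The admissible reward vectors are
\[
\cU=\{u\in\R^d \mid \ip{u}{x-x'}\le1 \text{ for all } x,x'\in\cX\}.
\]
In each round $t\in[T]$, the learner chooses a distribution $\mu_t$ over $\cX$ and
then observes $u_t\in\cU$. An oblivious adversary fixes $u_1,\dots,u_T$ in advance.
An adaptive adversary may choose $u_t$ after seeing $\mu_1,\dots,\mu_t$.

\begin{definition}[Degree-$k$ swap regret]
For $k\ge1$, let $\Phi_k$ be the set of maps $\phi\colon\cX\to\conv\cX$ whose
coordinates are polynomials of total degree at most $k$. The degree-$k$ swap regret is
\[
\Reg_k^T=\sup_{\phi\in\Phi_k}\sum_{t=1}^T\E_{x\sim\mu_t}\big[\ip{u_t}{\phi(x)-x}\big].
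\]
\end{definition}

The definition is invariant under affine changes of coordinates, and $\Reg_k^T\le T$
always holds. We write $D=\binom{d+k}{k}$ throughout.

\begin{example}\label{ex:bayes}
In a Bayesian game, a strategy assigns a distribution over actions to each type, so
$\cX$ is a product of simplices. Suppose that each type chooses its action after
reading the actions recommended to a fixed set of at most $k$ types. The multilinear
extension of this rule belongs to $\Phi_k$. For $k=1$ these are the untruthful swaps
of \citet{Fujii23}.
\end{example}

Let $V(d,k,T)$ be the minimax expected value of $\Reg_k^T$, maximized over
$\cX\subseteq\R^d$. The next theorem follows from Theorems~\ref{thm:ub}
and~\ref{thm:lb}.

\begin{theorem}\label{thm:main}
For each $k\ge1$ there are constants $c_k,C_k>0$ such that, for all $d\ge4k$ and
$T\ge2^k$,
\[
c_k\min\Big\{\frac{T}{(\log d)^{2^{k+1}-2}},\ d^{(k+1)/2}\sqrt T\Big\}
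\le V(d,k,T)\le \min\big\{T,\ C_k\,d^{(k+1)/2}\sqrt T\big\}.
\]
In particular, $V(d,k,T)=\Theta(d^{(k+1)/2}\sqrt T)$ for
$T\ge d^{k+1}(\log d)^{2^{k+2}-4}$. This holds for oblivious and for adaptive
adversaries, and also if $\cX$ is required to be convex.
\end{theorem}

\section{Algorithm for minimizing low-degree swap regret}\label{sec:ub}
By passing to the affine hull and changing coordinates, we assume
$B\subseteq\conv\cX\subseteq RB$, where $B$ is the Euclidean unit ball. The algorithm
accesses $\cX$ through an oracle that returns some
$x^*(u)\in\arg\max_{x\in\cX}\ip ux$. Running time counts oracle calls and arithmetic
operations. The proofs of this section are in Appendix~\ref{sec:ub-proof}.

\subsection{Reduction to approachability}
Let $f(x)\in\R^D$ list the monomials of degree at most $k$. Each $\phi\in\Phi_k$ can
be written as $\phi(x)-x=Mf(x)$ with $M\in\R^{d\times D}$. Let $\cM$ be the set of
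these matrices, which we regard as vectors of dimension $n=dD$. Define
\[
\cZ=\conv\{uf(x)^\top \mid u\in\cU,\ x\in\cX\},\qquad
\cS=\conv\{uf(x^*(u))^\top \mid u\in\cU\}\subseteq\cZ,
\]
and let $z_t=u_t\,\E_{x\sim\mu_t}[f(x)]^\top\in\cZ$. No deviation improves on a best
response, so it suffices to keep $\sum_tz_t$ close to a sum of points of $\cS$.

\begin{lemma}\label{lem:linear}
For all $M\in\cM$ and $z\in\cZ$, we have $|\ip Mz|\le1$. For all
$s_1,\dots,s_T\in\cS$,
\[
\Reg_k^T\le\sup_{M\in\cM}\Big\langle M,\sum_{t=1}^T(z_t-s_t)\Big\rangle .
\]
\end{lemma}

\subsection{Reduction to linear optimization}
Given a direction $G$, approachability requires a distribution $\mu_t$ and a point
$s_t$ for which $z_t-s_t$ cannot point far along $G$. Solving the associated zero-sum
game exactly would involve optimizing a polynomial over $\cX$. We avoid this by
running gradient ascent over reward vectors and collecting the best responses to its
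iterates.

\begin{lemma}\label{lem:response}
Given $G\in\R^{d\times D}$, one can compute a finitely supported distribution $\mu$
over $\cX$ and a point $s\in\cS$ such that
\[
\big\langle G,\ u\,\E_{x\sim\mu}[f(x)]^\top-s\big\rangle\le\tfrac12
\qquad\text{for all }u\in\cU,
\]
in time polynomial in $D$, $R^k$, and $\|G\|$.
\end{lemma}

\subsection{Online choice of the norm}
It remains to choose a norm in which every $z_t-s_t$ is short and every $M\in\cM$ has
small dual norm. The John ellipsoid of $\conv(\pm\cZ)$ provides one, but we cannot
compute it. We only need to cover the vectors that actually occur.
Algorithm~\ref{alg:main} therefore enlarges its ellipsoid whenever a new vector falls
outside it, and a determinant argument shows that this happens rarely.

\begin{algorithm}[t]
\caption{Algorithm for minimizing degree-$k$ swap regret}\label{alg:main}
\KwIn{A positive definite matrix $A_0\in\R^{n\times n}$.}
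Set $S_0=0$\;
\For{each round $t=1,\dots,T$}{
  Apply Lemma~\ref{lem:response} to $G_t=A_{t-1}^{-1}S_{t-1}$ to obtain $\mu_t$ and $s_t$\;
  Play $\mu_t$, observe $u_t$, and set $v_t=z_t-s_t$ and $S_t=S_{t-1}+v_t$\;
  Set $A_t=A_{t-1}+v_tv_t^\top$ if $v_t^\top A_{t-1}^{-1}v_t>1$, and $A_t=A_{t-1}$ otherwise\;
}
\end{algorithm}

\begin{lemma}\label{lem:potential}
Algorithm~\ref{alg:main} satisfies $\Reg_k^T\le\sqrt{2T}\,\sup_{M\in\cM}\|M\|_{A_T}$.
\end{lemma}

\begin{theorem}\label{thm:ub}
The following hold against adaptive adversaries.
\begin{itemize}
\item[(i)] For every compact $\cX$, some choice of $A_0$ gives
$\Reg_k^T\le\sqrt{8dDT}$.
\item[(ii)] If $\cX$ is convex, an explicit multiple of the identity as $A_0$ gives
\[
\Reg_k^T\le10\sqrt{dDT\,k\log_2(2dkR)},
\]
and the running time is polynomial in $T$ and $(2dkR)^k$.
\end{itemize}
\end{theorem}

Part~(i) is a routine extension of \citet{AFFLS26}, included to make
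Theorem~\ref{thm:main} self-contained. For part~(ii), a convex body with known inner
and outer radii can be transformed in oracle-polynomial time so that $R=O(d^{3/2})$
\citep[Section~4.6]{GLS88}. For fixed $k$, this gives regret
$O(d^{(k+1)/2}\sqrt{T\log d})$ in polynomial time.

\section{Lower bound for low-degree swap regret}\label{sec:lb}
We describe the hard instance and the two steps of its analysis here. The proofs are
in Appendix~\ref{sec:lb-proof}.

The strategy set consists of $k$ simplices, which we call \emph{clocks}, and a cube.
One action from each clock forms a \emph{label}. Time is divided into one phase for
each of the roughly $d^k$ labels. In each phase, every coordinate of the cube receives
noisy rewards with a fresh hidden bias, too small for the learner to detect. If the
learner usually plays the label of the current phase, then a deviation can read the
label and move to the best corner of the cube for that phase. There are about
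$d^{k+1}$ biases, each of size about $\sqrt{d^{k+1}/T}$, so this deviation gains
about $\sqrt{d^{k+1}T}$.

To make the learner follow one clock, we penalize actions whose time has passed, and
we cancel parts of the future at random. An action played too early may then never
have its turn, and the regret for playing it is never recovered.

This argument does not apply to each clock separately. The second clock runs through
all its actions once for each position of the first. A cancelled action of the second
clock thus returns in the next sweep, where the learner can recover its regret. We
handle this in two steps. First, the deviation that tests clock $\ell$ also reads
clocks $1,\dots,\ell-1$, so regret can be recovered only by playing a wrong position
on one of these slower clocks. Second, we make the slower clocks much stricter, so
that the learner can afford too few wrong positions for this to help.

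\subsection{The problem instance}\label{sec:instance}
The instance has positive integer parameters $g$ (the number of clocks), $h$, $m$,
and $L$. Each clock has action set $\{0,1\}^h$. A label is a tuple
$a=(a_1,\dots,a_g)\in\cA=(\{0,1\}^h)^g$, which we identify with a string of length
$gh$. Let $N=2^{gh}$ and $T'=NL$. The rounds $[T']$ are divided into $N$ phases of
length $L$, indexed by the labels in lexicographic order. Let
$b_t=(b_{t,1},\dots,b_{t,g})$ be the phase of round $t$. All random choices below are
independent unless stated otherwise.

\paragraph{Cancellations}
For each binary string $\pi$ of length less than $gh$, draw a coin
$\xi(\pi)\in\{0,1\}$ that equals $1$ with probability $q=1/(4gh)$. If $\xi(\pi)=1$,
all phases that begin with $\pi1$ are cancelled. Let $\chi_t=0$ if $b_t$ is cancelled,
and $\chi_t=1$ otherwise.

\paragraph{Clock rewards}
Define
\[
e_g=\frac14,\qquad e_{\ell-1}=\frac{e_\ell^2}{96gh^2},\qquad
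\gamma_\ell=\frac{e_\ell}{2h}\qquad(\ell\in[g]).
\]
Solving the recursion gives $e_0=\frac14(384gh^2)^{1-2^g}$. When clock $\ell$ is at
position $\beta\in\{0,1\}^h$, its action $\alpha\in\{0,1\}^h$ has reward
\[
r_\ell(\alpha,\beta)=
\begin{cases}
-1&\text{if }\alpha<\beta,\\
\gamma_\ell\lcp(\alpha,\beta)&\text{if }\alpha\ge\beta,
\end{cases}
\]
where $\lcp$ is the length of the longest common prefix. Note that $|r_\ell|\le1$.

\paragraph{Noise rewards}
Within each phase, let $j_t$ cycle through $[m]$. Each pair $(b_t,j_t)$ then occurs at
most $\nu=\lceil L/m\rceil$ times. Draw uniform signs $\theta(a,j)\in\{\pm1\}$ for
$a\in\cA$ and $j\in[m]$. Given these, draw independent signs $\sigma_t\in\{\pm1\}$
with mean $\delta\,\theta(b_t,j_t)$, where $\delta=1/(12\sqrt\nu)$.

\medskip
We first consider an abstract learner. In round $t$, it chooses a distribution $p_t$
over $\cA$ and a vector $w_t\in[-1,1]^m$, based on its own random seed and on
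$(\chi_s,\sigma_s)_{s<t}$. For a map $\psi\colon\cA\to\{0,1\}^h$, let
\[
\Gain_\ell(\psi)=\sum_{t=1}^{T'}\chi_t\sum_{a\in\cA}p_t(a)
\big\{r_\ell(\psi(a),b_{t,\ell})-r_\ell(a_\ell,b_{t,\ell})\big\}
\]
be the gain from replacing the action of clock $\ell$ by $\psi(a)$. Let
\[
\Gain_{\mathrm{noise}}=\sum_{t=1}^{T'}\chi_t\sigma_t
\Big\{\sum_{a\in\cA}p_t(a)\theta(a,j_t)-w_t(j_t)\Big\}
\]
be the gain from moving to the corner $\theta(a,\cdot)$ whenever the label is $a$.

\begin{lemma}\label{lem:forcing}
Suppose that $\E[\Gain_\ell(\psi)]\le e_0T'$ for every $\ell\in[g]$ and every map
$\psi$ determined by the coins $\xi$. Then
$\sum_{t=1}^{T'}\E[\chi_t\,p_t(b_t)]\ge T'/2$.
\end{lemma}

\begin{lemma}\label{lem:noise}
If $\sum_{t=1}^{T'}\E[\chi_t\,p_t(b_t)]\ge T'/2$, then
\[
\E[\Gain_{\mathrm{noise}}]\ge\frac{T'}{48\sqrt\nu}
\ge\frac1{48}\min\Big\{T',\ \sqrt{NmT'/2}\Big\}.
\]
\end{lemma}

The small number $e_0$ appears only in the first lemma. It affects the horizon at
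which the $\sqrt T$ rate begins, but not the coefficient of $\sqrt T$.

\subsection{The resulting bounds}
Taking $g=k$ clocks gives our main lower bound.

\begin{theorem}\label{thm:lb}
Let $k\ge1$, $d\ge4k$, and $T\ge2^k$, and set
$\kappa=(384k\log_2^2d)^{1-2^k}/(32k)$. There is a $d$-dimensional product of
simplices $\cX$ such that, for every randomized learner, some fixed sequence
$u_1,\dots,u_T\in\cU$ gives
\[
\E[\Reg_k^T]\ge\min\bigg\{\kappa T,\ \ 2^{-10}\sqrt{d\Big(\frac d{4k}\Big)^kT}\bigg\}.
\]
The same holds if $\cX$ is replaced by its set of vertices.
\end{theorem}

\begin{remark}
The proof uses only the deviations of Example~\ref{ex:bayes}. It does not conflict
with the logarithmic dependence on the number of types in \citet{Fujii23}. There, the
rewards in every round are weighted by a fixed prior. Here, a different coordinate of
the cube carries constant weight in each round.
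\end{remark}

The second term in Theorem~\ref{thm:lb} is within a factor $2^{O(k)}$ of
$\sqrt{dDT}$. For growing $k$ and finite strategy sets, we can reduce this factor. We
use a single clock with about $D$ actions and embed it in dimension less than $d$ by
a random projection, as \citet{DFGSZ24} do for full swap regret.

\begin{theorem}\label{thm:lb-large}
There is an absolute constant $d_0$ such that the following holds for $d\ge d_0$,
$1\le k\le d^{1/8}$, and $T\ge2$. There is a finite set $\cX\subseteq\R^d$ such that,
for every randomized learner, some fixed sequence $u_1,\dots,u_T\in\cU$ gives
\[
\E[\Reg_k^T]\ge\min\bigg\{\frac{2^{-16}\,T}{\log_2^2D},\ \ 2^{-11}\sqrt{\frac{dDT}{k}}\bigg\}.
\]
\end{theorem}

We have not optimized $\kappa$. The exact logarithmic factors for short horizons
remain open, as does the factor $\sqrt k$ in Theorem~\ref{thm:lb-large}.

\appendix

\section{Preliminaries}\label{sec:pre}
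\paragraph{Basic notation}
We write $[n]=\{1,\dots,n\}$ and $\Delta(S)$ for the probability simplex over a finite
set $S$. The norm $\|\cdot\|$ is Euclidean, and matrices are treated as vectors in
norms and inner products. For positive definite $A$, let $\|v\|_A=\sqrt{v^\top Av}$.
For binary strings, $\pi\preceq\alpha$ means that $\pi$ is a prefix of $\alpha$, and
$|\pi|$ is the length of $\pi$. Strings of equal length are compared
lexicographically.

\paragraph{Classical results}
Besides Pinsker's inequality, we use three facts.
\begin{itemize}
\item[(F1)] For every origin-symmetric convex body $K\subseteq\R^n$, there is a
centered ellipsoid $\mathcal E$ with $K\subseteq\mathcal E\subseteq\sqrt n\,K$
\citep{John48}.
\item[(F2)] If a real polynomial $P$ of degree at most $k$ satisfies $|P|\le1$ on the
Euclidean unit ball, then $\|\nabla P\|\le k^2$ on that ball \citep{Kellogg28}.
\item[(F3)] For any $N\ge2$ vectors and $\epsilon\in(0,1/2)$, there is a linear map
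$\Pi$ into dimension $O(\epsilon^{-2}\log N)$ such that
$|\ip{\Pi x}{\Pi y}-\ip xy|\le\epsilon\|x\|\|y\|$ for every two of them. This is the
lemma of \citet{JL84}, applied to the normalized vectors and their negatives.
\end{itemize}

\section{Further related work}\label{sec:related}
\paragraph{Deviations of polynomial dimension}
\citet{ZAFS24} introduced low-degree deviations in extensive-form games, together with
deviations that consult $k$ mediators. \citet{ZATBFCS25} treated general convex sets.
They also proved a lower bound that is polynomial in the dimension of a specially
constructed deviation set; it does not determine the rate for $\Phi_k$.
\citet{ADFGSZ26} study the complexity of the corresponding equilibria in concave
games. Faster rates are possible when all players use prescribed algorithms
\citep{PM26}, whereas we consider arbitrary reward sequences.

\paragraph{Sources of the techniques}
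The update of $A_t$ is the online ellipsoidal rounding of \citet{WY22}; see also
\citet{MMO22}. Lemma~\ref{lem:response} solves an expected variational inequality by
regret minimization, in the manner of \citet{EVI25}, and it uses the gauge projection
of \citet{Mhammedi22}. Lemma~\ref{lem:noise} uses the standard method of hiding a
small bias, as in \citet{ACFS02}.

\section{Proofs for low-degree swap regret minimization}\label{sec:ub-proof}
Since $B\subseteq\conv\cX\subseteq RB$, we have $\|u\|\le1/2$ for $u\in\cU$ and
$\|f(x)\|\le F:=\sqrt D R^k$ for $x\in\cX$. In particular, $\|v_t\|\le F$.

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $M$ represent $\phi$. Then $\ip M{uf(x)^\top}=\ip u{\phi(x)-x}$. Because
$\phi(x)\in\conv\cX$, this number lies in $[-1,1]$, and it is at most $0$ if
$x=x^*(u)$. By convexity, $|\ip Mz|\le1$ on $\cZ$ and $\ip Ms\le0$ on $\cS$. The gain
of $\phi$ is $\ip M{\sum_tz_t}$, which is therefore at most
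$\ip M{\sum_t(z_t-s_t)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:response}]
Let $H=\max\{1,(1+R)F\|G\|\}$, $I=\lceil H^2\rceil$, and $\eta=1/(2H\sqrt I)$. Start
from $\tilde u^1=0$. For $i=1,\dots,I$, compute
\begin{gather*}
y^i=x^*(\tilde u^i)-x^*(-\tilde u^i),\qquad \lambda^i=\ip{\tilde u^i}{y^i},\qquad
u^i=\tilde u^i/\max\{1,\lambda^i\},\\
x^i=x^*(u^i),\qquad g^i=Gf(x^i).
\end{gather*}
Since $\lambda^i=\max_{x,x'\in\cX}\ip{\tilde u^i}{x-x'}$, we have $u^i\in\cU$. Set
$c^i=\max\{\ip{g^i}{u^i},0\}$ if $\lambda^i>1$, and $c^i=0$ otherwise. Let
$\tilde g^i=g^i-c^iy^i$, and let $\tilde u^{i+1}$ be the Euclidean projection of
$\tilde u^i+\eta\tilde g^i$ onto $\frac12B$.

Fix $u\in\cU$. We claim that
\begin{equation}\label{eq:gauge}
\ip{g^i}{u-u^i}\le\ip{\tilde g^i}{u-\tilde u^i}.
\end{equation}
If $\lambda^i\le1$, the two sides are equal. If $\lambda^i>1$, then
$\tilde u^i=\lambda^iu^i$ and $\ip{y^i}u\le1$, so
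\begin{align*}
\ip{\tilde g^i}{u-\tilde u^i}
&\ge\ip{g^i}u-\lambda^i\ip{g^i}{u^i}-c^i+c^i\lambda^i\\
&=\ip{g^i}{u-u^i}+(\lambda^i-1)\big(c^i-\ip{g^i}{u^i}\big),
\end{align*}
and the last term is nonnegative.

We have $c^i\le\|g^i\|/2$ and $\|y^i\|\le2R$, so $\|\tilde g^i\|\le H$. Since
$u\in\frac12B$, projection does not increase the distance to $u$, and hence
$\|\tilde u^{i+1}-u\|^2\le\|\tilde u^i-u\|^2-2\eta\ip{\tilde g^i}{u-\tilde u^i}+\eta^2H^2$.
Summing over $i$ and using \eqref{eq:gauge}, we obtain
\[
\frac1I\sum_{i=1}^I\ip{g^i}{u-u^i}\le\frac1{8\eta I}+\frac{\eta H^2}2
=\frac{H}{2\sqrt I}\le\frac12 .
\]
Let $\mu$ be uniform over $x^1,\dots,x^I$, and let
$s=\frac1I\sum_iu^if(x^i)^\top\in\cS$. The left-hand side above equals
$\ip G{u\,\E_\mu[f(x)]^\top-s}$. The procedure has $I$ iterations, each using three
oracle calls and $\operatorname{poly}(D)$ operations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
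Let $\Psi_t=\|S_t\|^2_{A_t^{-1}}$. If $A_t=A_{t-1}$, then Lemma~\ref{lem:response}
gives
\[
\Psi_t=\Psi_{t-1}+2\ip{G_t}{v_t}+\|v_t\|^2_{A_{t-1}^{-1}}\le\Psi_{t-1}+2 .
\]
Otherwise, for every $Y\in\R^n$, two applications of the Cauchy--Schwarz inequality
give
\[
\ip Y{S_t}\le\sqrt{\Psi_{t-1}}\,\|Y\|_{A_{t-1}}+|\ip Y{v_t}|
\le\sqrt{\Psi_{t-1}+1}\,\|Y\|_{A_t},
\]
so $\Psi_t\le\Psi_{t-1}+1$. Hence $\Psi_T\le2T$ and
$\ip M{S_T}\le\sqrt{2T}\,\|M\|_{A_T}$. Now apply Lemma~\ref{lem:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
(i) Let $K=\conv(\pm\cZ)$. We run the algorithm in the linear span of $K$ and replace
each $M$ by its projection onto this span. By (F1), there is an ellipsoid
$\mathcal E=\{z \mid \|z\|_{A^{-1}}\le1\}$ with
$K\subseteq\mathcal E\subseteq\sqrt nK$. Take $A_0=4A$. Since $v_t\in2K$, the matrix
is never updated. By Lemma~\ref{lem:linear},
$\|M\|_{A_0}=2\max_{z\in\mathcal E}\ip Mz\le2\sqrt n$. Lemma~\ref{lem:potential} then
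gives $\Reg_k^T\le\sqrt{8nT}$.

(ii) Each coordinate of $Mf(x)=\phi(x)-x$ is bounded in absolute value by $2R$ on
$B\subseteq\cX$. Applying (F2) at most $k$ times bounds all its partial derivatives at
the origin, and hence all its coefficients, by $2Rk^{2k}$. Thus
$\|M\|\le\Gamma:=2Rk^{2k}\sqrt n$. Take $A_0$ to be $\Gamma^{-2}$ times the identity,
and let $J$ be the number of updates. Since $|\ip M{v_t}|\le2$, we have
$\|M\|_{A_T}^2\le1+4J$.

Each update multiplies the determinant by $1+v_t^\top A_{t-1}^{-1}v_t>2$. The trace of
$\Gamma^2A_T$ is at most $n+JC$, where $C=F^2\Gamma^2\ge1$. With $y=J/n$, the
inequality of arithmetic and geometric means gives
\[
2^y\le1+yC\le(1+y)C\le2^{1+y/2}C,
\]
so $y\le2\log_2(2C)$. Since $D\le(2d)^k$, we have
$2C=8dD^2R^{2k+2}k^{4k}\le(2dkR)^{5k}$. Therefore $J\le10nk\log_2(2dkR)$, and
Lemma~\ref{lem:potential} gives the regret bound. Finally, $\|G_t\|\le\Gamma^2TF$, so
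Lemma~\ref{lem:response} gives the running time.
\end{proof}

\section{Proof of lower bound for low-degree swap regret}\label{sec:lb-proof}
Expectations are over $\xi$, $\theta$, $\sigma$, and the learner's seed. Sums over $t$
range over $[T']$.

\subsection{Analysis for nested clocks}
For $\ell\in[g]$, write $a_{<\ell}=a_1\cdots a_{\ell-1}$, and define $b_{t,<\ell}$ in
the same way. We track three kinds of mistakes:
\begin{align*}
W_\ell&=\sum_t\E\Big[\chi_t\,p_t\big(\{a \mid (a_1,\dots,a_\ell)\ne(b_{t,1},\dots,b_{t,\ell})\}\big)\Big],\\
P_\ell&=\sum_t\E\Big[\chi_t\,p_t\big(\{a \mid a_\ell<b_{t,\ell}\}\big)\Big],\\
Q_\ell&=\sum_t\E\Big[\chi_t\,p_t\big(\{a \mid a_{<\ell}=b_{t,<\ell},\ a_\ell>b_{t,\ell}\}\big)\Big].
\end{align*}
Here $W_\ell$ counts plays that are wrong on one of the first $\ell$ clocks, and
$P_\ell$ counts plays of past actions of clock $\ell$. The quantity $Q_\ell$ counts
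plays of future actions of clock $\ell$ while all slower clocks are correct. With
$W_0=0$, we have
\begin{equation}\label{eq:split}
W_\ell\le W_{\ell-1}+P_\ell+Q_\ell .
\end{equation}

\begin{lemma}\label{lem:past}
The constant map $\psi\equiv11\cdots1$ satisfies
$\E[\Gain_\ell(\psi)]\ge P_\ell-\gamma_\ell hT'$.
\end{lemma}

\begin{proof}
The action $11\cdots1$ is the last one, so its reward is always nonnegative. Switching
to it gains at least $1$ if $a_\ell<b_{t,\ell}$, and loses at most $\gamma_\ell h$
otherwise.
\end{proof}

\begin{lemma}\label{lem:future}
Some map $\psi$ determined by $\xi$ satisfies
$\E[\Gain_\ell(\psi)]\ge q\gamma_\ell Q_\ell-2W_{\ell-1}$.
\end{lemma}

\begin{proof}
For a label $a$, call a string $\pi$ a \emph{cut} if $\pi1\preceq a_\ell$ and
$\xi(a_{<\ell}\pi)=1$. If there is no cut, let $\psi(a)=a_\ell$. Otherwise, let $\pi$
be the shortest cut and set $\psi(a)=\pi01\cdots1$, the last action that begins with
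$\pi0$.

Fix a round $t$ and a label $a$. Write $\beta=b_{t,\ell}$ and
\[
X_{t,a}=r_\ell(\psi(a),\beta)-r_\ell(a_\ell,\beta).
\]
We always have $X_{t,a}\ge-2$. Thus the pairs $(t,a)$ with
$a_{<\ell}\ne b_{t,<\ell}$ contribute at least $-2W_{\ell-1}$ to the expected gain.
For the rest of the proof, assume $a_{<\ell}=b_{t,<\ell}$.

First, we show that $X_{t,a}\ge0$ whenever $\chi_t=1$. This is clear if there is no
cut. Otherwise, let $\pi$ be the shortest cut. The phase $b_t$ is not cancelled, so
$\pi1\not\preceq\beta$. Two cases remain.
\begin{itemize}
\item If $\pi\not\preceq\beta$, then $a_\ell$ and $\psi(a)$ first differ from $\beta$
at the same position, which lies within $\pi$. They have the same reward, so
$X_{t,a}=0$.
\item If $\pi0\preceq\beta$, then $a_\ell>\beta$ with $\lcp(a_\ell,\beta)=|\pi|$,
while $\psi(a)\ge\beta$ with $\lcp(\psi(a),\beta)\ge|\pi|+1$. Hence
$X_{t,a}\ge\gamma_\ell$.
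\end{itemize}

Next, suppose in addition that $a_\ell>\beta$, and let $\tau$ be their longest common
prefix. Then $\tau1\preceq a_\ell$ and $\tau0\preceq\beta$. If $\chi_t=1$, no cut is
shorter than $\tau$, because such a cut $\pi$ would satisfy
$\pi1\preceq\tau\preceq\beta$ and would cancel $b_t$. So if $\chi_t=1$ and
$\xi(a_{<\ell}\tau)=1$, then $\tau$ is the shortest cut and the second case applies.
This shows that
\[
\chi_tX_{t,a}\ge\gamma_\ell\,\chi_t\,\xi(a_{<\ell}\tau).
\]
The coin $\xi(a_{<\ell}\tau)$ affects only the phases that begin with
$a_{<\ell}\tau1$, and all of them come after $b_t$. It is therefore independent of
$\chi_tp_t(a)$, and
\[
\E[\chi_tp_t(a)X_{t,a}]\ge q\gamma_\ell\,\E[\chi_tp_t(a)].
\]
Summing over these pairs $(t,a)$ gives $q\gamma_\ell Q_\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forcing}]
We prove $W_\ell\le e_\ell T'$ by induction on $\ell$. The case $\ell=0$ is trivial.
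By Lemmas~\ref{lem:past} and~\ref{lem:future} and the assumption,
\[
P_\ell\le e_0T'+\gamma_\ell hT',\qquad Q_\ell\le\frac{e_0T'+2W_{\ell-1}}{q\gamma_\ell}.
\]
Substitute these into \eqref{eq:split}. Using $q\gamma_\ell\le1$, then
$e_0\le e_{\ell-1}$ and the induction hypothesis, we obtain
\[
W_\ell\le\gamma_\ell hT'+\frac{3(e_0T'+W_{\ell-1})}{q\gamma_\ell}
\le\frac{e_\ell T'}2+\frac{48gh^2\,e_{\ell-1}}{e_\ell}\,T'=e_\ell T'.
\]
Thus $W_g\le T'/4$. Each phase can be cancelled by at most $gh$ coins, so
$\E[\chi_t]\ge1-ghq=3/4$. Therefore
$\sum_t\E[\chi_tp_t(b_t)]=\sum_t\E[\chi_t]-W_g\ge T'/2$.
\end{proof}

\subsection{Analysis for noise rewards}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Fix $t$ and write $\theta_t=\theta(b_t,j_t)$. Let $\cG_t$ be generated by the
learner's seed, all coins $\xi$, the signs $\sigma_1,\dots,\sigma_{t-1}$, and all
$\theta(a,j)$ with $(a,j)\ne(b_t,j_t)$. Let $\hat\theta_t=\E[\theta_t\mid\cG_t]$. It
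depends only on the earlier signs $\sigma_s$ with $(b_s,j_s)=(b_t,j_t)$, of which
there are at most $\nu$.

Let $\Lambda_+$ and $\Lambda_-$ be the laws of these signs given $\theta_t=1$ and
$\theta_t=-1$. Bayes' rule gives
$\hat\theta_t=(\Lambda_+-\Lambda_-)/(\Lambda_++\Lambda_-)$, so $\E|\hat\theta_t|$ is
the total variation distance between $\Lambda_+$ and $\Lambda_-$. Each sign
contributes $\delta\ln\frac{1+\delta}{1-\delta}\le4\delta^2$ to their
Kullback--Leibler divergence. By Pinsker's inequality,
\[
\E|\hat\theta_t|\le\sqrt{2\nu\delta^2}=\frac{\sqrt2}{12}<\frac18 .
\]

The $t$th term of $\Gain_{\mathrm{noise}}$ is
$\chi_tp_t(b_t)\sigma_t\theta_t+\sigma_tY_t$, where
\[
Y_t=\chi_t\Big\{\sum_{a\ne b_t}p_t(a)\theta(a,j_t)-w_t(j_t)\Big\}.
\]
Both $Y_t$ and $\chi_tp_t(b_t)$ are $\cG_t$-measurable, and $|Y_t|\le2$. Since
$\E[\sigma_t\mid\cG_t,\theta_t]=\delta\theta_t$, the expectation of this term is
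\[
\delta\,\E[\chi_tp_t(b_t)]+\delta\,\E[\hat\theta_tY_t]
\ge\delta\Big(\E[\chi_tp_t(b_t)]-\frac14\Big).
\]
Summing over $t$ gives $\E[\Gain_{\mathrm{noise}}]\ge\delta T'/4=T'/(48\sqrt\nu)$. For
the second inequality, either $\nu=1$ or $\nu\le2L/m=2T'/(Nm)$.
\end{proof}

\subsection{Proof of lower bound for products of simplices}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $g=k$, and let $h$ be the largest integer with $2^h\le d/(2k)$ and $2^{kh}\le T$.
The assumptions give $1\le h\le\log_2d$. Let $m=d-k(2^h-1)\ge d/2$ and
$L=\lfloor T/N\rfloor$, so that $T/2\le T'\le T$. Define
\[
\cX=\Delta(\{0,1\}^h)^k\times[-1,1]^m .
\]
This is a product of simplices of dimension $d$. For $t\le T'$, let $u_t$ be the
linear function
\[
\ip{u_t}{(x_1,\dots,x_k,w)}
=\chi_t\bigg\{\frac1{4k}\sum_{\ell=1}^k\sum_{\alpha\in\{0,1\}^h}x_\ell(\alpha)\,r_\ell(\alpha,b_{t,\ell})
+\frac14\sigma_tw(j_t)\bigg\}.
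\]
For $t>T'$, let $u_t=0$. All values lie in $[-1/2,1/2]$, so $u_t\in\cU$.

The vector $u_t$ is determined by $t$, $\chi_t$, and $\sigma_t$. A learner on $\cX$
thus defines an abstract learner by
\[
p_t(a)=\E_{\mu_t}\Big[\prod_{\ell=1}^kx_\ell(a_\ell)\Big],\qquad w_t=\E_{\mu_t}[w].
\]
Consider the following deviations. Each changes one factor of $\cX$ and fixes the
others:
\[
x_\ell\ \mapsto\ \sum_{a\in\cA}\Big(\prod_{i=1}^kx_i(a_i)\Big)\mathbf 1_{\psi(a)},
\qquad\qquad
w\ \mapsto\ \sum_{a\in\cA}\Big(\prod_{i=1}^kx_i(a_i)\Big)\theta(a,\cdot).
\]
Here $\mathbf 1_\alpha$ is the vertex of the simplex at $\alpha$. The products are
nonnegative and sum to one on $\cX$, so both maps belong to $\Phi_k$. Their gains are
$\Gain_\ell(\psi)/(4k)$ and $\Gain_{\mathrm{noise}}/4$, respectively. For every outcome
of the randomness, $\Reg_k^T$ is at least each of these gains.

If $\E[\Reg_k^T]\le e_0T'/(4k)$, then the assumption of Lemma~\ref{lem:forcing} holds,
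and Lemma~\ref{lem:noise} applies. In all cases, therefore,
\begin{equation}\label{eq:dichotomy}
\E[\Reg_k^T]\ge\min\Big\{\frac{e_0T'}{4k},\ \frac{T'}{192\sqrt\nu}\Big\}.
\end{equation}
The first term is at least $e_0T/(8k)\ge\kappa T$. Also,
$e_0/(4k)\le384^{-k}\le2^{-k/2}/192$, so the minimum equals the first term whenever
$\nu\le2^k$.

Suppose that $\nu>2^k$. Then $L>2^k$, so $2^{k(h+1)}\le T$. By the maximality of $h$,
we have $2^{h+1}>d/(2k)$, and hence $N\ge(d/(4k))^k$. Since $\nu>1$, we also have
$\nu\le2T'/(Nm)$. The second term of \eqref{eq:dichotomy} is then at least
\[
\frac{\sqrt{NmT'/2}}{192}\ge\frac{\sqrt{NdT/8}}{192}
\ge2^{-10}\sqrt{d\Big(\frac d{4k}\Big)^kT}.
\]

The reward sequence is independent of the learner's seed, so some realization of it
attains the bound. The proof is unchanged if the learner is restricted to the vertices
of $\cX$.
\end{proof}

\subsection{Proof of lower bound for growing degrees}

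\begin{proof}[Proof of Theorem~\ref{thm:lb-large}]
Let $m=\lfloor d/(k+1)\rfloor\ge d/(4k)$, $d'=d-m\ge d/2$, and $D'=\binom{d'+k}k$.
Then
\[
\frac{D'}D=\prod_{i=1}^k\frac{d'+i}{d+i}\ge\Big(1-\frac1{k+1}\Big)^k\ge\frac13 .
\]
Use the instance with $g=1$, $h=\lfloor\log_2\min\{D',T\}\rfloor\ge1$, and
$L=\lfloor T/N\rfloor$. Here $e_0=1/(1536h^2)$. Write $r=r_1$ and $\gamma=\gamma_1$.

We first embed the clock in $\R^{d'}$. For $\alpha,\beta\in\{0,1\}^h$,
\[
r(\alpha,\beta)=\gamma\sum_{\pi\preceq\beta,\ |\pi|\ge1}\mathbf 1\{\pi\preceq\alpha\}
-\sum_{\pi\colon\pi1\preceq\beta}(1+\gamma|\pi|)\,\mathbf 1\{\pi0\preceq\alpha\}.
\]
Indeed, the first term is $\gamma\lcp(\alpha,\beta)$. The second sum is
$1+\gamma\lcp(\alpha,\beta)$ if $\alpha<\beta$, and $0$ otherwise. Thus
$r(\alpha,\beta)$ is an inner product of two vectors indexed by nonempty strings. One
is the indicator of the prefixes of $\alpha$ and has squared norm $h$. The other
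depends only on $\beta$ and has squared norm at most $5h$.

Apply (F3) to these $2N$ vectors with $\epsilon=e_0/(20h)$. The target dimension is
$O(h^7)$. Since $h\le\log_2D\le d^{1/8}\log_2(2d)$, this is at most $d'$ when $d_0$ is
large enough. We obtain $x_\alpha,y_\beta\in\R^{d'}$ with
\begin{equation}\label{eq:embed}
|\ip{y_\beta}{x_\alpha}-r(\alpha,\beta)|<e_0/4\qquad\text{for all }\alpha,\beta.
\end{equation}

Next, we make every function of $\alpha$ a polynomial of degree at most $k$ in
$x_\alpha$. The $D'$ monomials of degree at most $k$ are linearly independent functions
on $\R^{d'}$, and $N\le D'$. Some $N\times N$ minor of their evaluation matrix is
therefore a nonzero polynomial in the $N$ points, and so it is nonzero on a dense set.
After a small perturbation of the points $x_\alpha$, the strict inequalities
\eqref{eq:embed} still hold and the evaluation matrix has rank $N$. In particular, the
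points are distinct, and every real function on them has an interpolant of degree at
most $k$.

Let $\cX=\{x_\alpha \mid \alpha\in\{0,1\}^h\}\times\{\pm1\}^m$. Define
\[
\ip{u_t}{(x,w)}=\chi_t\Big\{\frac18\ip{y_{b_t}}x+\frac14\sigma_tw(j_t)\Big\}
\]
for $t\le T'$, and $u_t=0$ afterwards. These values lie in $[-1/2,1/2]$ on $\cX$. Let
$p_t$ be the law of $\alpha$ under $\mu_t$, and let $w_t=\E_{\mu_t}[w]$. By
interpolation, the maps
\[
(x_\alpha,w)\mapsto(x_{\psi(\alpha)},w)\qquad\text{and}\qquad
(x_\alpha,w)\mapsto(x_\alpha,\theta(\alpha,\cdot))
\]
belong to $\Phi_k$. By \eqref{eq:embed}, the first gains at least
$(\Gain_1(\psi)-e_0T'/2)/8$. The second gains exactly $\Gain_{\mathrm{noise}}/4$.

If $\E[\Reg_k^T]\le e_0T'/16$, then $\E[\Gain_1(\psi)]\le e_0T'$ for every $\psi$
determined by $\xi$, and Lemmas~\ref{lem:forcing} and~\ref{lem:noise} apply. Hence
\[
\E[\Reg_k^T]\ge\min\Big\{\frac{e_0T'}{16},\ \frac{T'}{192\sqrt\nu}\Big\}.
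\]
The first term is at least $T/(49152h^2)\ge2^{-16}T/\log_2^2D$, and it is the smaller
one if $\nu=1$. If $\nu>1$, then $L\ge2$, so $2^{h+1}\le T$. The definition of $h$ then
gives $N>D'/2\ge D/6$, and the second term is at least
\[
\frac{\sqrt{NmT'/2}}{192}\ge\frac1{192}\sqrt{\frac{dDT}{96k}}
\ge2^{-11}\sqrt{\frac{dDT}k}.
\]
As before, some realization of the reward sequence attains the bound.
\end{proof}

\end{document}
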